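\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\con}{\operatorname{con}}
\newcommand{\V}{\mathbf V}
\newcommand{\ba}{\mathbf a}\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}\newcommand{\bd}{\mathbf d}
\newcommand{\be}{\mathbf e}\newcommand{\bff}{\mathbf f}
\newcommand{\bg}{\mathbf g}\newcommand{\bh}{\mathbf h}
\newcommand{\bp}{\mathbf p}\newcommand{\bq}{\mathbf q}
\newcommand{\br}{\mathbf r}\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{sortlemma}{Sorting Lemma}
\newtheorem*{sufcon}{Sufficient Condition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the classification\\
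of limit varieties of $\mathscr J$-trivial monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gusev and Sapir proved that exactly seven varieties of $\mathscr J$-trivial
monoids are minimal non-finitely based. We give a short proof of their theorem.
It uses no earlier finite basis theorem and no description of a lattice of
varieties: all the finite bases come from the lemmas of Higman and Dickson.
\end{abstract}

\section{Introduction}

A variety is \textit{finitely based} (FB) if finitely many identities define
it, and \textit{non-finitely based} (NFB) otherwise. A variety without NFB
subvarieties is \textit{hereditarily finitely based} (HFB), and a minimal NFB
variety is a \textit{limit variety}. By Zorn's lemma, limit varieties are the
only obstructions to being HFB.

A monoid is $\mathscr J$-\textit{trivial} if distinct elements generate
distinct ideals. The earliest explicit limit varieties of monoids all consist
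of such monoids. Jackson~\cite{Jackson} found $\mathbf L$ and $\mathbf M$,
Zhang and Luo~\cite{ZL} found $\mathbf A^1\vee\overleftarrow{\mathbf A^1}$, and
Gusev~\cite{Gusev20} found $\mathbf J$ and $\overleftarrow{\mathbf J}$; the
arrow denotes the dual variety. Gusev and Sapir~\cite{GS} added $\mathbf K$ and
$\overleftarrow{\mathbf K}$ and showed that the list is then complete. All
seven varieties are specified in Subsection~\ref{seven}.

\begin{theorem}[Gusev and Sapir~\cite{GS}]
\label{T: main}
A variety of $\mathscr J$-trivial monoids is HFB if and only if it contains
none of $\mathbf A^1\vee\overleftarrow{\mathbf A^1}$, $\mathbf J$,
$\overleftarrow{\mathbf J}$, $\mathbf K$, $\overleftarrow{\mathbf K}$,
$\mathbf L$, $\mathbf M$. These seven distinct varieties are exactly the limit
varieties of $\mathscr J$-trivial monoids.
\end{theorem}

Later articles on aperiodic and $\mathscr J$-trivial
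monoids~\cite{GLeeZ,GLiZ,GS25,Sapir23} build on~\cite{GS}, and we know of no
other proof of the theorem. The proof in~\cite{GS} rests on three separate HFB
theorems. One is due to Lee~\cite{Lee}. Another
is~\cite[Proposition~3.1]{GS}, proved by a long case analysis together with a
theorem of Volkov~\cite{Volkov}. The third is taken from the description of an
infinite subvariety lattice in the memoir of Gusev and
Vernikov~\cite[Proposition~6.1]{GV}.

We keep the plan of~\cite{GS}, which is to sort varieties by the identities
they satisfy, and replace its difficult parts.
\begin{itemize}
\item What is needed of the first two HFB theorems is proved by one argument
(Proposition~\ref{P: first}). Higman's lemma makes all identities with two
multiple letters available at once, so their shapes need not be listed.
\item The third is proved directly (Proposition~\ref{P: second}), by
lengthening the common suffix of the two sides of an identity. At each step the
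suffix matters only through two numbers, and Dickson's lemma applies.
\item To show that $\mathbf K$ is NFB, we insert one new letter into a
substitution. This replaces the tracking of occurrences
in~\cite[Section~5]{GS}.
\end{itemize}
Besides these two lemmas on well-quasi-orders, we quote only a criterion for
containing each of the seven varieties (Fact~\ref{F: stable}) and the fact that
the five varieties known before~\cite{GS} are limit varieties
(Fact~\ref{F: five}). Both are also quoted in~\cite{GS}. No result
of~\cite{GS} is assumed.

Section~\ref{prelim} fixes the notation. Section~\ref{fb} gives the two finite
basis arguments, and Section~\ref{sort} shows that they cover all
non-commutative varieties that avoid the seven. Section~\ref{K} treats
$\mathbf K$ and completes the proof of Theorem~\ref{T: main}.

\section{Preliminaries}
\label{prelim}

\subsection{Words and identities}

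Words are elements of a free monoid on countably many letters and are printed
in bold; $1$ is the empty word. We write $\con(\bw)$ for the set of letters of
$\bw$. A letter is \textit{simple} in $\bw$ if it occurs there exactly once,
and \textit{multiple} if it occurs more than once. If $t_1,\dots,t_k$ are all
the simple letters of $\bw=\bw_0t_1\bw_1\cdots t_k\bw_k$, then the possibly
empty words $\bw_0,\dots,\bw_k$ are the \textit{blocks} of $\bw$. A
\textit{rearrangement} of $\bw$ is a word in which every letter occurs as many
times as in $\bw$.

Erasing from $\bw$ all letters outside a set $X$ gives the word $\bw(X)$. For
monoids, $\bu\approx\bv$ implies $\bu(X)\approx\bv(X)$. In descriptions of sets
of words, $x^+$ stands for $\{x,x^2,\dots\}$.

\subsection{Varieties of $\mathscr J$-trivial monoids}

The next fact is standard, and we often use it without reference.

\begin{fact}
\label{F: J}
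Let $\V$ be a variety of $\mathscr J$-trivial monoids.
\begin{itemize}
\item[\textup{(i)}] $\V$ satisfies $x^n\approx x^{n+1}$ for some $n\ge1$. For
any such $n$ it satisfies $z\bu^n\approx\bu^n\approx\bu^nz$ whenever
$z\in\con(\bu)$, and $\bu^n\approx\bv^n$ whenever $\con(\bu)=\con(\bv)$.
\item[\textup{(ii)}] If $\V$ is commutative, then it is FB. Otherwise the two
sides of any identity of $\V$ have the same multiple letters, and the same
simple letters in the same order.
\end{itemize}
\end{fact}

\begin{proof}
(i) The number $n$ exists because $\V$ contains no non-trivial group. If
$\bu=\bp z\bq$, then $\bu^n$, $\bu^n\bp$ and $\bu^n\bp z$ generate the same
ideal in the free monoid of $\V$, so they are equal there. Hence
$\bu^nz\approx\bu^n$, and dually $z\bu^n\approx\bu^n$. If
$\con(\bu)=\con(\bv)$, this gives $\bu^n\approx\bu^n\bv^n\approx\bv^n$.

(ii) By~(i), if $\V$ satisfies $x^i\approx x^j$ with $i<j$, then it satisfies
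$x^i\approx x^{i+1}$. So a commutative $\V$ is defined by $xy\approx yx$ and
$x^i\approx x^{i+1}$ with the least possible $i$. If $\V$ is not commutative,
then $i\le1$ is impossible by~(i), and the claim follows by restricting an
identity to one or two letters.
\end{proof}

\subsection{Stable sets and the seven varieties}
\label{seven}

Following Sapir~\cite{Sapir23}, we call a set $W$ of words \textit{stable} for
$\V$ if $\V$ satisfies no identity with one side in $W$ and the other outside
$W$. A word $\bw$ is an \textit{isoterm} if $\{\bw\}$ is stable. We attach sets
to varieties as follows; $\overleftarrow{\mathbf J}$ and
$\overleftarrow{\mathbf K}$ receive the mirror images of the last two sets.
\[
\begin{array}{c|l}
\mathbf L&\{xtxysy\}\\
\mathbf M&\{xytxsy\}\ \text{ and }\ \{xtysxy\}\\
\mathbf A^1\vee\overleftarrow{\mathbf A^1}&x^+yy^+tx^+\ \text{ and }\ x^+tyy^+x^+\\
\mathbf J&xtyx^+sy^+\\
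\mathbf K&xtyy^+x^+
\end{array}
\]

\begin{fact}[{\cite[Lemma~3.3]{Jackson}; \cite[Corollaries~3.6 and~6.4,
Theorems~4.3 and~7.2]{Sapir21}}]
\label{F: stable}
A monoid variety contains a given one of the seven varieties if and only if the
sets attached to the latter are stable for it.\qed
\end{fact}

This property determines the seven varieties, and the reader may take it as
their definition. In the notation of~\cite{GS,Sapir21}, each of them is
generated by a monoid $M_\tau(\mathtt W)$, and the table lists the
$\tau$-classes in $\mathtt W$. For instance, $\mathbf K$ is generated by
$M_\lambda(bta^+b^+)$. These generators are finite and
$\mathscr J$-trivial~\cite[Proposition~8.5]{Sapir21}, so all seven are
varieties of $\mathscr J$-trivial monoids. Note that the list is closed under
duality.

\begin{fact}[\cite{Gusev20,Jackson,ZL}]
\label{F: five}
The varieties $\mathbf A^1\vee\overleftarrow{\mathbf A^1}$, $\mathbf J$,
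$\overleftarrow{\mathbf J}$, $\mathbf L$ and $\mathbf M$ are five distinct
limit varieties.\qed
\end{fact}

\section{Two sufficient conditions for a finite basis}
\label{fb}

Throughout this section, $\V$ is a non-commutative variety of
$\mathscr J$-trivial monoids. We consider the identities
\begin{align*}
\sigma&:\quad xtysxy\approx xtysyx,\\
\mu_\varepsilon&:\quad xtyxsy\approx xtxyx^\varepsilon sy
\qquad(\varepsilon=0,1),\\
\delta&:\quad xtxs\approx xtxsx.
\end{align*}
The identity $\sigma$ says that adjacent non-first occurrences commute.

\begin{proposition}
\label{P: first}
Let $\V$ satisfy $\sigma$ and $\mu_\varepsilon$ for some
$\varepsilon\in\{0,1\}$. If $\varepsilon=1$, assume also that $tx^+$ is stable
for $\V$. Then $\V$ is FB.
\end{proposition}

\begin{proposition}
\label{P: second}
If $\V$ satisfies $\delta$, then $\V$ is FB.
\end{proposition}

In each proof we choose a finite set $\Delta$ of identities of $\V$ and write
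$\bu\sim\bv$ when $\Delta$ implies $\bu\approx\bv$. We then show that
$\bu\sim\bv$ for every identity $\bu\approx\bv$ of $\V$.

\subsection{The first condition}

Call an identity \textit{thin} if it has the form
\[
\bu_0t_1\bu_1\cdots t_k\bu_k\approx\bv_0t_1\bv_1\cdots t_k\bv_k,
\]
where $k\ge0$, the letters $x,y,t_1,\dots,t_k$ are distinct, and all
$\bu_i,\bv_i$ are words in $x$ and $y$. The next lemma is a standard
well-quasi-order argument; for identities with one multiple letter,
compare~\cite[Corollary~2]{Volkov}. We use Higman's lemma~\cite{Higman}: any
set of finite sequences over a finite alphabet has a finite subset such that
every member of the set contains a member of the subset as a subsequence.

\begin{lemma}
\label{L: thin}
If $\V$ satisfies $\sigma$, then all thin identities of $\V$ follow from
finitely many identities of $\V$.
\end{lemma}

\begin{proof}
Modulo $\sigma$ and $x^n\approx x^{n+1}$, every word in $x$ and $y$ equals
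$x^iy^jx^ky^\ell$ or $y^ix^jy^kx^\ell$ with exponents at most $n$. Order the
finite set $F$ of these words linearly. Identify a sequence
$(\bu_0,\dots,\bu_k)$ over $F$ with the word $\bu_0t_1\bu_1\cdots t_k\bu_k$,
and call it \textit{reducible} if $\V$ equates it to a lexicographically
smaller sequence of the same length.

Apply Higman's lemma to the set of reducible sequences, and choose a reducing
identity for each member of the finite subset. Such an identity also reduces
every sequence that contains its left side as a subsequence: substitute the
intervening factors for the letters $t_i$. So, together with $\sigma$ and
$x^n\approx x^{n+1}$, the chosen identities turn the two sides of any thin
identity of $\V$ into irreducible sequences of the same length. These are equal
in $\V$ and therefore coincide.
\end{proof}

The second lemma says that a non-first occurrence can be moved
($\varepsilon=0$) or copied ($\varepsilon=1$) to the left within its block. For
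$\varepsilon=1$, versions of it appear in~\cite[Lemma~3.2]{Gusev21}
and~\cite[Lemma~3.3]{GS}.

\begin{lemma}
\label{L: move}
If $x\in\con(\ba)$ and all letters of $\bb$ are multiple in $\ba\bb x\bc$, then
$\sigma$ and $\mu_\varepsilon$ imply
$\ba\bb x\bc\approx\ba x\bb x^\varepsilon\bc$.
\end{lemma}

\begin{proof}
Erasing $y$ and $s$ in $\mu_\varepsilon$ gives $xtx\approx xtxx^\varepsilon$,
which settles the case $\bb=1$. Let $\bb$ be a letter $y$. If $y\in\con(\ba)$,
replace $x$ by $xx^\varepsilon$ and use $\sigma$. Otherwise $y\in\con(\bc)$,
and $\mu_\varepsilon$ applies. For $\bb=y\bb'$, this case and induction give
\[
\ba y\bb'x\bc\approx\ba yx\bb'x^\varepsilon\bc
\approx\ba xyx^\varepsilon\bb'x^\varepsilon\bc
\approx\ba xy\bb'x^\varepsilon\bc.\qedhere
\]
\end{proof}

We now balance an identity and then remove its inversions one at a time. This
scheme is familiar from~\cite{Lee,Sapir15} and is also followed in~\cite{GS}.

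\begin{proof}[Proof of Proposition~\ref{P: first}]
Let $\Delta$ consist of $\sigma$, $\mu_\varepsilon$ and the identities given by
Lemma~\ref{L: thin}. Let $\bu\approx\bv$ hold in $\V$.

\smallskip
\textbf{Step 1}: we make each block of $\bu$ a rearrangement of the
corresponding block of $\bv$. Keeping only the simple letters and one multiple
letter $x$, we get a thin identity
\begin{equation}
\label{skeleton}
x^{p_0}t_1x^{p_1}\cdots t_kx^{p_k}\approx x^{q_0}t_1x^{q_1}\cdots t_kx^{q_k}.
\end{equation}
Let $f_i=1$ if the $i$th block of $\bu$ contains the first occurrence of $x$,
and $f_i=0$ otherwise. By Lemma~\ref{L: move}, move or copy the non-first
occurrences of $x$ in this block to one place: directly after the first
occurrence if $f_i=1$, and to the start of the block if $f_i=0$. The block now
has a factor $x^{p_i}$ and $\varepsilon(p_i-f_i)$ other occurrences of $x$.
Applying~\eqref{skeleton} to these factors leaves $q_i+\varepsilon(p_i-f_i)$
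occurrences of $x$ in the $i$th block.

If $\varepsilon=0$, this number is $q_i$, as in $\bv$. If $\varepsilon=1$,
treat $\bv$ in the same way. The numbers $f_i$ are the same for $\bv$ because
$tx^+$ is stable, so both words end up with $p_i+q_i-f_i$ occurrences of $x$ in
the $i$th block. Other letters are not affected, and we repeat this for each
multiple letter.

\smallskip
\textbf{Step 2}: we remove inversions. Match the $j$th occurrence of each
letter in $\bu$ with its $j$th occurrence in $\bv$. If $\bu\ne\bv$, then some
two adjacent occurrences in $\bu$ come in the opposite order in $\bv$; call
them \textit{marked}. By Step~1 they belong to distinct multiple letters $x$
and $y$, so $\bu=\ba\br\bb$ with $\br\in\{xy,yx\}$. Swapping them lowers the
number of inversions, so it suffices to prove that
\begin{equation}
\label{swap}
\ba xy\bb\sim\ba yx\bb.
\end{equation}
This follows from $\sigma$ if both $x$ and $y$ occur in $\ba$, and from
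Lemma~\ref{L: move} if one of them does and $\varepsilon=0$. So assume that
$y\notin\con(\ba)$, and that $\varepsilon=1$ if $x\in\con(\ba)$.

Erase all letters except $x$, $y$ and those simple letters of $\bu$ that lie in
$\bb$. Then $\bb$ becomes $\bp\bs$, where $\bp$ is a word in $x$ and $y$, and
$\bs$ is empty or starts with a simple letter. By $\sigma$, the order of $x$
and $y$ is irrelevant in all blocks after the initial one. Hence $\V$ satisfies
\begin{equation}
\label{restricted}
x^i\br\bp\bs\approx\bq\bs,
\end{equation}
where $x^i=\ba(x)$ and $\bq$ is a rearrangement of $x^i\br\bp$ with the marked
occurrences in the opposite order.

\textbf{Case 1}: $x\notin\con(\ba)$. By symmetry, let $\br=xy$. Then $i=0$ and
$\bq$ starts with $y$. We claim that $\V$ satisfies
\begin{equation}
\label{local1}
xy\bp\bs\approx yx\bp\bs.
\end{equation}
If $\varepsilon=0$, then $\bq\bs\sim yx\bp\bs$ by Lemma~\ref{L: move}. If
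$y\notin\con(\bp)$, then $\bq=yx\bp$. If $\varepsilon=1$ and $y\in\con(\bp)$,
then Lemma~\ref{L: move} and~\eqref{restricted} give
$\bq\bs\sim y\bq\bs\approx yxy\bp\bs\sim yx\bp\bs$. In each case
\eqref{local1} follows from~\eqref{restricted}.

\textbf{Case 2}: $x\in\con(\ba)$ and $\varepsilon=1$. If $x\in\con(\bp)$, then
Lemma~\ref{L: move} turns both sides of~\eqref{swap} into $\ba y\bb$, and we
are done. Otherwise the marked $x$ is the last $x$ both in $x^i\br\bp$ and in
$\bq$. Multiply~\eqref{restricted} on the left by $xt$, where $t$ is a new
letter, and delete the other occurrences of $x$ from these two factors by
Lemma~\ref{L: move}. Modulo $\sigma$, the result is
\begin{equation}
\label{local2}
xt\,xy\bp\bs\approx xt\,yx\bp\bs.
\end{equation}

The identity~\eqref{local1} or~\eqref{local2} just obtained is thin, so it
follows from $\Delta$. To apply it, write $\bb=\bb_0t_1\bb_1\cdots t_k\bb_k$,
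where $t_1,\dots,t_k$ now denote the simple letters of $\bu$ that lie in $\bb$.
On both sides of~\eqref{swap}, Lemma~\ref{L: move} replaces each $\bb_j$ by
$\bb_j(x,y)\bb_j'$. Here $\bb_j'$ is $\bb_j$ if $\varepsilon=1$, and is $\bb_j$
with $x$ and $y$ erased if $\varepsilon=0$. Now the identity applies under the
substitution $t_j\mapsto\bb_{j-1}'t_j$; in Case~2, send $t$ to the part of
$\ba$ after an occurrence of $x$. This proves~\eqref{swap}.
\end{proof}

\subsection{The second condition}

Let $\V$ satisfy $\delta$. Then it satisfies $x^2\approx x^3$, and hence
$(xyzt)^2\approx(xzyt)^2$ by Fact~\ref{F: J}(i). We put the latter identity and
$\delta$ into $\Delta$. They give two rules, of insertion and of rearrangement.
\begin{itemize}
\item[(I)] If all letters of $\bg$ are multiple in $\bp$, then $\bp\sim\bp\bg$.
\item[(R)] If all letters of $\bg$ are multiple in $\bp\bg$, then
$\bp\bg\sim\bp\bh$ for every rearrangement $\bh$ of $\bg$.
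\end{itemize}
Indeed, (I) is a repeated use of $\delta$, and for~(R) we have
$\bp\bg\sim\bp\bg^2\sim\bp\bh^2\sim\bp\bh$.

The levels defined next are a variant of the depth of a letter introduced by
Gusev and Vernikov~\cite{GV}, and the words $\bb_m$ are modelled on words used
there.

Given words $\ba$ and $\bc$, put $\bc_0=\bc$, and let $\bc_{j+1}$ be the
longest prefix of $\bc_j$ all of whose letters are multiple in $\ba\bc_j$. This
sequence of prefixes is constant as soon as two consecutive terms agree. Denote
its final value by $\bc_\infty$; all letters of $\bc_\infty$ are multiple in
$\ba\bc_\infty$. The \textit{level} of a letter $z\in\con(\ba)$ is the least
$j$ such that $z$ is simple in $\ba\bc_j$. It is $\infty$ if there is no such
$j$, that is, if $z$ is multiple in $\ba\bc_\infty$. These notions do not
change when $\ba$ is replaced by a \textit{similar} word, by which we mean a
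word with the same simple letters and the same multiple letters.

For $m=(m_1,m_2)\in\{0,1,\dots,\infty\}^2$, let $k$ be the largest finite
coordinate of $m$, or $0$ if there is none. Let $\bs_j$ be the product of those
of the letters $z_1,z_2$ for which $m_i=j$, and put
\[
\bb_m=\bs_\infty\,(t_{k-1}\bs_k)(t_{k-2}t_{k-1}\bs_{k-1})\cdots(t_0t_1\bs_1),
\]
with $k$ bracketed factors. For example,
$\bb_{(1,3)}=(t_2z_2)(t_1t_2)(t_0t_1z_1)$ and $\bb_{(0,\infty)}=z_2$.

For each pair of words $\bp,\bq$ of length at most $4$ in the letters
$y,z_1,z_2$, consider the set of all $m$ such that $\V$ satisfies
$\bp\bb_m\approx\bq\bb_m$. By Dickson's lemma, a subset of
$\{0,1,\dots,\infty\}^2$ has finitely many minimal elements in the
coordinatewise order. We complete $\Delta$ by adding the identities
$\bp\bb_m\approx\bq\bb_m$ for all these minimal $m$.

\begin{lemma}
\label{L: lift}
Let $\V$ satisfy $\ba\bc\approx\ba'\bc$, where $\ba'$ is a rearrangement of
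$\ba$ and no letter occurs in $\ba\bc$ more than twice. Let $Z$ consist of one
or two letters simple in $\ba$ and at most one letter multiple in $\ba$.
Suppose that a word $\bh$ and a substitution $\varphi$ on $Z$ have the
following properties:
\begin{itemize}
\item[\textup{(a)}] $\bh\,\varphi(\ba(Z))$ is similar to $\ba$;
\item[\textup{(b)}] for each $z\in Z$, no letter of $\varphi(z)$ has a lower
level than $z$.
\end{itemize}
Then $\bh\,\varphi(\ba(Z))\,\bc\sim\bh\,\varphi(\ba'(Z))\,\bc$.
\end{lemma}

\begin{proof}
Call the simple letters in $Z$ $z_1$ and $z_2$, and let $m=(m_1,m_2)$ list
their levels; if there is no $z_2$, put $m_2=0$. Call the multiple letter, if
any, $y$; it does not occur in $\bc$. Write $\bc_j=\bc_{j+1}\be_j$. With $k$ as
above, $\bc=\bc_k\be_{k-1}\cdots\be_0$. If $k\ge1$, then some letter has level
$k$, so $\be_{k-1}$ is non-empty, and hence so are $\be_0,\dots,\be_{k-2}$.

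For $j<k$, let $t_j$ be the first letter of $\be_j$. It is simple in
$\ba\bc_j$, so this is its first occurrence in $\ba\bc$. Its second occurrence
lies in $\be_{j-1}$ if $j\ge1$, and does not exist if $j=0$. Likewise, the
second occurrence of $z_i$ lies in $\bc_k$ if $m_i=\infty$, lies in
$\be_{m_i-1}$ if $0<m_i<\infty$, and does not exist if $m_i=0$. Thus erasing
all letters outside $Z\cup\{t_0,\dots,t_{k-1}\}$ turns $\bc$ into $\bb_m$, up
to the order of adjacent second occurrences. By~(R), the variety $\V$ satisfies
$\ba(Z)\bb_m\approx\ba'(Z)\bb_m$. Hence $\Delta$ contains
\begin{equation}
\label{minimal}
\ba(Z)\,\bb_{m'}\approx\ba'(Z)\,\bb_{m'}
\end{equation}
for some $m'\le m$. From now on, $k$, $\bs_j$ and $t_j$ refer to the word
$\bb_{m'}$.

Let $\bw$ be either $\bh\varphi(\ba(Z))$ or $\bh\varphi(\ba'(Z))$; both are
similar to $\ba$. By~(b), the letters of $\varphi(\bs_\infty)$ have level
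$\infty$. So in $\bw\bc$ we may insert this word after $\bc_\infty$ by~(I) and
move it in front of $\bc_\infty$ by~(R). This gives
$\bw\bc\sim\bw\varphi(\bs_\infty)\bc$. If $k=0$, then $\bb_{m'}=\bs_\infty$,
and \eqref{minimal} finishes the proof.

If $k\ge1$, put $\varphi(t_{k-1})=\bc_{k-1}$ and $\varphi(t_j)=\be_j$ for
$j<k-1$. Then $\varphi(\bb_{m'})$ arises from $\varphi(\bs_\infty)\bc$ by
inserting a word after the prefix $\bc_{j-1}$ of $\bc$, for each $j=1,\dots,k$.
Every letter of that word occurs in $\bc_j$ or has level at least $j$, so it is
multiple in $\bw\bc_{j-1}$. Thus $\bw\bc\sim\bw\varphi(\bb_{m'})$ by~(I), and
again \eqref{minimal} finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P: second}]
By~(I), we need only consider identities of $\V$ in which no letter occurs more
than twice on either side. By Fact~\ref{F: J}(ii), such an identity has the
form $\ba\bc\approx\ba'\bc$, where $\ba'$ is a rearrangement of $\ba$. We use
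induction on the length of $\ba$. Let $y$ be the last letter of $\ba'$. It
suffices to find a rearrangement $\ba''$ of $\ba$ that ends with $y$ and
satisfies $\ba\bc\sim\ba''\bc$, for then $y$ can be moved into the common
suffix. We may assume that $\ba$ does not end with $y$. Since $\ba$ and $\ba'$
may be interchanged, there are two cases. Below, $\varphi$ always fixes $y$.

\smallskip
\textbf{Case 1}: the last letters of $\ba$ and $\ba'$ are both simple in $\ba$.
Write $\ba=\bh y\bd$. Among the letters of $\bd$ that are simple in $\ba$,
choose $z$ of least level; the remaining letters of $\bd$ have level $\infty$.
For $Z=\{y,z\}$ we have $\ba(Z)=yz$ and $\ba'(Z)=zy$. Lemma~\ref{L: lift} with
$\varphi(z)=\bd$ gives $\ba\bc\sim\bh\bd y\bc$.

\smallskip
\textbf{Case 2}: $y$ is multiple in $\ba$. Write $\ba=\bh y\bff y\bd$, and let
$z$ be a letter of least level in $\bd$. If this level is $\infty$, then (R),
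applied to the factor $y\bd\bc_\infty$, gives $\ba\bc\sim\bh y\bff\bd y\bc$. So
let it be finite; then $z$ is simple in $\ba$.

Suppose that $\bff$ has a letter of lower level than $z$. Choose $z'$ of least
level in $\bff$; it is also simple in $\ba$. For $Z=\{y,z',z\}$ we have
$\ba(Z)=yz'yz$, while $\ba'(Z)$ ends with $y$. Lemma~\ref{L: lift} with
$\varphi(z')=\bff$ and $\varphi(z)=\bd$ provides $\ba''$.

Otherwise take $Z=\{y,z\}$, so that $\ba(Z)=y^2z$ and $\ba'(Z)$ is $yzy$ or
$zy^2$. Apply Lemma~\ref{L: lift} with
$\varphi(z)=\bg\in\{\bff y\bd,\bff\bd\}$, using the prefix $\bh$ if
$\ba'(Z)=yzy$ and the prefix $\bh y$ if $\ba'(Z)=zy^2$. In view of~(I), either
way $\bh y^2\bg\bc\sim\bh y\bg y\bc$. Using this for both values of $\bg$, and
(I) twice, we get
\[
\ba\bc\sim\bh y(\bff y\bd)y\bc\sim\bh y^2(\bff y\bd)\bc
\sim\bh y^2(\bff\bd)\bc\sim\bh y\bff\bd y\bc.\qedhere
\]
\end{proof}

\section{Sorting the varieties of $\mathscr J$-trivial monoids}
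\label{sort}

The case division below is that of~\cite[Section~4]{GS}, which draws
on~\cite{Gusev21,Lee}; for its first steps see also~\cite[Section~2]{GLeeZ}.
Using $\mathscr J$-triviality from the start lets us treat $\mathbf K$ and
$\mathbf A^1\vee\overleftarrow{\mathbf A^1}$ together.

\begin{sortlemma}
Let $\V$ be a non-commutative variety of $\mathscr J$-trivial monoids that
contains none of the seven varieties. Then $\V$ or its dual satisfies the
hypotheses of Proposition~\ref{P: first} or of Proposition~\ref{P: second}.
\end{sortlemma}

\begin{proof}
We use Fact~\ref{F: stable} throughout. Suppose first that $xtx$ is an isoterm.
Let $\V$ satisfy $\bu\approx\bv$, where $\bu$ is $xtxysy$, $xytxsy$ or
$xtysxy$. Then each of $x$ and $y$ occurs in $\bv$ exactly twice and encloses
the same non-empty set of simple letters as in $\bu$. So $\bv$ can differ from
$\bu$ only in the order of the adjacent $x$ and $y$. Thus
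$\mathbf L\nsubseteq\V$ yields the self-dual identity $\mu_0$, and
$\mathbf M\nsubseteq\V$ yields $\sigma$ or its dual, as required.

Now let $\V$ satisfy $xtx\approx x^ptx^q$ with $p+q\ge2$ and $(p,q)\ne(1,1)$.
If $p+q=2$, then up to duality this is $xtx\approx x^2t$, which implies
$\sigma$ and $\mu_0$. Otherwise $x^2\approx x^{p+q}$ gives $x^2\approx x^3$. Up
to duality $q\ge2$, so $xtx^2\approx x^ptx^{q+1}\approx x^ptx^q$, and $\V$
satisfies
\begin{equation}
\label{right}
xtx\approx xtx^2.
\end{equation}

If $x^+t$ is not stable, then $\V$ satisfies $x^it\approx x^jtx^\ell$ with
$\ell\ge1$. Substituting $x^2$ for $x$ and multiplying by $x^2$ on the left
gives $x^2t\approx x^2tx^2$, which implies $\delta$ modulo~\eqref{right}. If
$tx^+$ is not stable, we get $tx^2\approx x^2tx^2$ in the same way. Replacing
$t$ by $xt$ and using~\eqref{right}, we obtain
\begin{equation}
\label{left}
xtx\approx x^2tx,
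\end{equation}
and the dual of $\delta$ follows. So assume that $x^+t$ and $tx^+$ are stable.
It remains to derive $\sigma$ and one of $\mu_0$, $\mu_1$. There are two
possibilities.
\begin{itemize}
\item[(A)] $\V$ violates~\eqref{left}. Then $xtx^+$ is stable,
by~\eqref{right} and the stability of $x^+t$ and $tx^+$. The set $xtyy^+x^+$ is
not stable, since $\mathbf K\nsubseteq\V$.
\item[(B)] $\V$ satisfies~\eqref{left}. Our assumptions are then self-dual.
Since $\mathbf A^1\vee\overleftarrow{\mathbf A^1}\nsubseteq\V$, we may assume
that $x^+tyy^+x^+$ is not stable.
\end{itemize}
In both cases, using~\eqref{left} in~(B), we find that $\V$ satisfies an
identity $xty^ix^j\approx xt\bw$, where $i\ge2$, $j\ge1$, and $\bw$ is a word
in $x$ and $y$ with a factor $xy$. Replace $t$ by $ty$ and multiply by $x$ on
the right. Modulo~\eqref{right}, the left side becomes $xty^2x$, and the right
side becomes $xt(yx)^r$ or $xty(yx)^r$ with $r\ge2$. By Fact~\ref{F: J}(i),
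$\V$ satisfies
\begin{equation}
\label{square}
xty^2x\approx xt(xy)^2.
\end{equation}
Now \eqref{right}, \eqref{square} and Fact~\ref{F: J}(i) give $\sigma$:
\[
xtysxy\approx xtysx^2y\approx xtys(yx)^2\approx xtys(xy)^2
\approx xtysy^2x\approx xtysyx.
\]

In case~(A), since $\mathbf J\nsubseteq\V$, some word in $xtyx^+sy^+$ is equal
in $\V$ to a word $\bv$ outside this set. As $xtx^+$, $ysy^+$, $ty^+$ and
$x^+s$ are stable, $\bv=xtx^iyx^jsy^\ell$ with $i,\ell\ge1$ and $j\ge0$.
Modulo~\eqref{right}, this identity is $\mu_0$ or $\mu_1$. In case~(B), we get
$\mu_1$ from \eqref{left}, \eqref{square} and Fact~\ref{F: J}(i):
\[
xtyxsy\approx xty^2xsy\approx xt(xy)^2sy\approx xtx(xy)^2sy
\approx xtxy^2xsy\approx xtxyxsy.\qedhere
\]
\end{proof}

\begin{corollary}
\label{C: main}
A variety of $\mathscr J$-trivial monoids that contains none of the seven
varieties is HFB.
\end{corollary}

\begin{proof}
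The hypothesis passes to subvarieties. Each subvariety is FB by
Fact~\ref{F: J}(ii) if it is commutative, and by the Sorting Lemma and
Propositions~\ref{P: first} and~\ref{P: second} otherwise.
\end{proof}

\section{The limit varieties $\mathbf K$ and $\overleftarrow{\mathbf K}$}
\label{K}

Put $W=btaa^+b^+$; up to the names of the letters, this is the set attached to
$\mathbf K$. For $n\ge1$, put
\[
\bu_n=xy_1^2\cdots y_{n-1}^2y_n^2x,\qquad
\bv_n=xy_1^2\cdots y_{n-1}^2y_nxy_n.
\]
These words and the next statement are from~\cite[Section~5]{GS}, as is the
choice of the letter $c$ in the proof. The new step is the substitution $\psi$.

\begin{sufcon}
If $W$ is stable for a monoid variety $\V$ and $\V$ satisfies
$\bu_n\approx\bv_n$ for all $n$, then $\V$ is NFB.
\end{sufcon}

\begin{proof}
Call a word $\bw$ \textit{good} if $\bw(x,y_n)\in xy_ny_n^+x^+$. Then $\bu_n$
is good and $\bv_n$ is not. Suppose that $\V$ has a basis of identities in at
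most $n-3$ letters each. Then $\bv_n$ is reached from $\bu_n$ by steps
$\varphi(\bp)\to\varphi(\bq)$, where $\varphi$ is a substitution and
$\bp\approx\bq$ is an identity of $\V$ in fewer than $n$ letters; two extra
letters account for the left and right contexts. We obtain a contradiction by
showing that, in such a step, if $\bw=\varphi(\bp)$ is good, then so is
$\varphi(\bq)$.

The set $a^+b^+$ is stable, as one sees by multiplying an identity by $bta$ on
the left. Since $\V$ satisfies $\bw\approx\bu_n$, it follows that in $\bw$
every $y_i$ precedes every $y_j$ when $i<j$, and the first $x$ precedes the
last $y_1$. As $\bp$ has fewer than $n$ letters, it has a letter $c$ such that
$\varphi(c)$ contains $y_i$ and $y_j$ for some $i<j$. Then $c$ is simple in
$\bp$, and $\varphi(c)$ contains the last $y_i$ of $\bw$.

Define a substitution $\psi$ from $\varphi$ as follows. Insert a new letter $t$
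into $\varphi(c)$ directly after the last $y_i$, and then erase from all images
every letter other than $x$, $y_n$ and $t$. The letter $t$ falls after the
first $x$ and before the first $y_n$ of $\bw$, so
$\psi(\bp)\in xty_ny_n^+x^+$. This set is stable, and hence contains
$\psi(\bq)$. Erasing $t$, we see that $\varphi(\bq)$ is good.
\end{proof}

\begin{lemma}
\label{L: K}
The variety $\mathbf K$ satisfies $xsx\approx xsx^2$, $xy^2sx\approx yxysx$ and
$\bu_n\approx\bv_n$ for all $n$.
\end{lemma}

\begin{proof}
By Fact~\ref{F: stable}, it suffices to show that $W$ is stable for the variety
defined by these identities. So we apply one of them, in either direction and
under a substitution $\theta$, to a factor of a word in $W$, and check that the
result lies in $W$. The image of a multiple letter is a power of $a$ or of $b$,
because $t$ and $ab$ occur in the word only once. Nothing changes if
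$\theta(x)=1$, or if $\theta(y)=1$ in the second identity, so we exclude these
cases.

The first identity changes only the number of $a$'s or the number of final
$b$'s. It leaves at least two of the former and at least one of the latter.

For the other identities, the factor starts with two letters other than $t$, so
it lies in the suffix from $aa^+b^+$. There, the part running from one copy of
$\theta(x)$ to the other is a power of one letter. That part contains the image
of every letter of the identity, so the whole factor is a power of one letter.
It does not change, since the two sides of the identity are rearrangements of
each other.
\end{proof}

\begin{proposition}
\label{P: K}
Each of $\mathbf K$ and $\overleftarrow{\mathbf K}$ is a limit variety and
contains none of the other six varieties.
\end{proposition}

\begin{proof}
By duality it suffices to consider $\mathbf K$. It is NFB by
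Fact~\ref{F: stable}, Lemma~\ref{L: K} and the Sufficient Condition. The
identity $xsx\approx xsx^2$ shows that the sets attached to $\mathbf L$,
$\mathbf M$, $\overleftarrow{\mathbf J}$ and $\overleftarrow{\mathbf K}$ are
not stable for $\mathbf K$. The identity $xy^2sx\approx yxysx$ does the same
for $x^+yy^+tx^+$, and also for $xtyx^+sy^+$, since it implies
$xtyx^2sy\approx xtxyxsy$. So $\mathbf K$ contains none of the other six
varieties, and its proper subvarieties are FB by Corollary~\ref{C: main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T: main}]
By Fact~\ref{F: five} and Proposition~\ref{P: K}, the seven varieties are
distinct limit varieties. Hence an HFB variety contains none of them, and the
converse is Corollary~\ref{C: main}. Finally, a limit variety of
$\mathscr J$-trivial monoids is not HFB, so it contains one of the seven and,
by minimality, equals it.
\end{proof}

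\end{document}
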